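\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Tropical secant varieties of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of functions on $\{0,1\}^n$ that are minima of $k$ affine functions. Its dimension is Draisma's tropical lower bound for the dimension of the cone over the $k$th secant variety of the Segre variety $(\PP^1)^n$. We prove that this dimension is $\min\{k(n+1),2^n\}$ for all $k$ and all sufficiently large $n$, so the bound is sharp. Equivalently, the vertices of the $n$-cube have a regular partition into affinely independent sets, all but at most one of size $n+1$. Hamming codes give such partitions when $n+1$ is a power of two. Our construction uses two Hamming-type codes in transverse position and two further kinds of simplices. As an application, we determine the dimensions of all secant varieties of $(\PP^1)^n$, for large $n$, in every characteristic.
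\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Secant dimensions and the tropical lower bound}
The dimension of the $k$th secant variety of the Segre variety $(\PP^1)^n\subset \PP^{2^n-1}$ is at most $\min\{k(n+1),2^n\}-1$, by counting parameters. In characteristic zero, Catalisano, Geramita, and Gimigliano proved that equality holds unless $(n,k)=(4,3)$ \cite{CGG11}.

Replacing sums and products by minima and sums in the parametrization of a secant variety of a toric variety gives a polyhedral set, studied by Develin \cite{Dev06}. Draisma showed that its dimension is a lower bound for the dimension of the affine cone over the secant variety \cite{Dra08}. He found that the bound is sharp for all Veronese surfaces, and pointed out that no Segre--Veronese variety was known for which it fails to be sharp. Baur and Draisma treated all embeddings of $(\PP^1)^2$, $(\PP^1)^3$, and $\PP^2\times\PP^1$ \cite{BD10}. Whether the bound is always sharp for Segre--Veronese varieties has remained open, even for the Segre products of lines that we consider here.

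Let $Q_n=\{0,1\}^n\subset\RR^n$.

\begin{definition}
The \emph{$k$th tropical secant variety} of the $n$-cube is
\[
\Sigma_{n,k}:=\big\{\min\{f_1,\ldots,f_k\}|_{Q_n} : f_1,\ldots,f_k \text{ are affine functions on }\RR^n\big\}\subseteq\RR^{Q_n}.
\]
Its \emph{expected dimension} is $\min\{k(n+1),2^n\}$.
\end{definition}

\noindent This is the set of $2\times\cdots\times 2$ tensors that are tropical sums of $k$ tensors of rank one. In algebraic statistics, it is the tropical mixture model of $k$ product distributions on $n$ binary variables. See \cite{CMS10,MM17} for this and related models.

The principal tool for studying $\dim\Sigma_{n,k}$ has been coding theory. If $Q_n$ contains $k$ disjoint Hamming balls of radius one, then $\dim\Sigma_{n,k}=k(n+1)$; see \cite{Dra08}, and \cite{CGG02} for the algebraic version. Hamming codes therefore settle the problem for all $k$ when $n+1$ is a power of two. For general $n$, the codes of Kabatyanskii and Panchenko \cite{KP88} cover a range $k\le(1-o(1))2^n/(n+1)$. Codes cannot finish the job. When $n$ is even, the Johnson bound allows at most $2^n/(n+2)$ disjoint balls \cite[Chapter~17]{MS77}, which leaves exponentially many values of $k$ out of reach. Some small cases beyond the range of codes are treated in \cite{Dra08}. To our knowledge, the lengths of Hamming codes were the only infinite family of $n$ for which all of the dimensions were known.

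\subsection{Main results}
We determine these dimensions for all but finitely many $n$.

\begin{theorem}\label{thm:dimension}
Let $n\ge 2^{18}$. Then $\dim\Sigma_{n,k}=\min\{k(n+1),2^n\}$ for all $k\geq 1$.
\end{theorem}

\noindent In particular, Draisma's bound is sharp for every secant variety of $(\PP^1)^n$ in this range, and $\Sigma_{n,k}$ has nonempty interior if and only if $k\ge 2^n/(n+1)$.

We deduce Theorem~\ref{thm:dimension} from a statement about partitions. A \emph{simplex} in $Q_n$ is an affinely independent subset of size $n+1$.

\begin{definition}
A \emph{certificate} for disjoint subsets $S_1,\ldots,S_k$ of $Q_n$ is a list of affine functions $f_1,\ldots,f_k$ such that $f_i(x)<f_j(x)$ whenever $x\in S_i$ and $j\neq i$. A family of disjoint subsets is \emph{regular} if it has a certificate.
\end{definition}

\noindent Regular partitions are the objects optimized over in \cite{Dra08}. We borrow the word certificate from the analogous notion for tropical independence \cite{FJP}.

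\begin{theorem}\label{thm:partition}
Let $n\ge 2^{18}$. Then $Q_n$ has a regular partition into $\lfloor 2^n/(n+1)\rfloor$ simplices and at most one smaller affinely independent set.
\end{theorem}

\begin{corollary}\label{cor:triangulation}
For $n\ge 2^{18}$, the $n$-cube has a regular triangulation, with vertex set $Q_n$, that contains $\lfloor 2^n/(n+1)\rfloor$ pairwise disjoint $n$-dimensional simplices.
\end{corollary}

\begin{corollary}\label{cor:secant}
For $n\ge 2^{18}$, the $k$th secant variety of $(\PP^1)^n\subset\PP^{2^n-1}$ has dimension $\min\{k(n+1),2^n\}-1$ over an algebraically closed field of any characteristic.
\end{corollary}

\begin{remark}
We have not optimized the constant $2^{18}$, and we do not settle the finitely many smaller values of $n$. Some restriction is needed, because $\Sigma_{4,3}$ does not have the expected dimension.
\end{remark}

\subsection{Outline of the construction}
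Write $Q_n=Q_t\times Q_m$, with $t$ a power of two, and call a fiber $\{z\}\times Q_m$ even or odd according to the parity of $z$. We use three kinds of simplices.

First we remove Hamming balls centered in odd fibers, in such a way that what remains of each even fiber is a disjoint union of balls of $Q_m$. This step is modeled on the partition construction of perfect codes; see \cite{Phe83}. At the very end, we complete each of the remaining balls of $Q_m$ to a simplex, called a \emph{broom}, by adding one point from each adjacent odd fiber. The brooms can absorb the unused points of an odd fiber wherever those points happen to lie, provided that there are exactly the right number of them. The single points play a role similar to that of the simple points in the inductive method of \cite{AOP09}.

The tiling problem thereby becomes a counting problem. We solve it in a middle step, using simplices called \emph{forks} that lie entirely in odd fibers and can be altered so as to shift one point from one fiber to another.

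\section{Preliminaries}

\subsection{Codes}
We identify $Q_n$ with $\FF_2^n$, with standard basis vectors $e_i$. Sums of points of $Q_n$ are taken modulo $2$, while affine functions and affine independence always refer to $\RR^n$. Translation by an element of $\FF_2^n$ is the restriction of an affine automorphism of $\RR^n$.

For fixed $x\in Q_n$ and real weights $w_i$, the \emph{weighted distance} $x'\mapsto\sum_i w_i|x_i-x_i'|$ is the restriction of an affine function to $Q_n$. When all weights are $1$, this is the Hamming distance $\dist(x,x')$. The \emph{ball} $B(x)=\{x':\dist(x,x')\le 1\}$ is a simplex. A \emph{code} is a set of points whose balls are pairwise disjoint. If a linear map on $\FF_2^n$ takes $e_1,\ldots,e_n$ to distinct nonzero vectors, then each of its fibers is a code.

\subsection{Certificates and dimension}
The following lemma is due to Draisma \cite{Dra08}. We include the short proof.

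\begin{lemma}\label{lem:dimension}
Let $S_1,\ldots,S_k$ be a regular family of affinely independent subsets of $Q_n$. Then both $\Sigma_{n,k}$ and the affine cone over the $k$th secant variety of $(\PP^1)^n$, in any characteristic, have dimension at least $\sum_i|S_i|$.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_k$ be a certificate. Any small perturbation is again a certificate. Since $S_i$ is affinely independent, we can perturb the values of $f_i$ on $S_i$ arbitrarily. Hence the projection of $\Sigma_{n,k}$ to $\RR^{S_1\cup\cdots\cup S_k}$ has nonempty interior.

The cone over the secant variety is the closure of the image of the polynomial map with coordinates
\[
\Phi_x=\sum_{i=1}^k u_{i0}\,u_{i1}^{x_1}\cdots u_{in}^{x_n},\qquad x\in Q_n.
\]
Use the coefficients of $f_i$ as weights for the variables $u_{i0},\ldots,u_{in}$. For $x\in S_i$, the $i$th summand is the unique term of $\Phi_x$ of lowest weight. As $x$ ranges over $S_1\cup\cdots\cup S_k$, these terms have linearly independent exponent vectors, so they are algebraically independent. The corresponding polynomials $\Phi_x$ are then algebraically independent as well.
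\end{proof}

\subsection{Constructing certificates}
A subset $S$ of a set $A\subseteq Q_n$ is \emph{cut off} from $A$ if some affine function is negative on $S$ and positive on $A\smallsetminus S$. For instance, $B(x)$ is cut off from $Q_n$ by $\dist(x,\cdot)-\frac32$. The next two lemmas are forms of the standard refinement of regular subdivisions. Cutting off simplices one at a time is also the basis of the bounds of Laface, Massarenti, and Rischter for toric varieties \cite{LMR22}.

\begin{lemma}\label{lem:addball}
Adding to a regular family a ball that is disjoint from all of its members gives a regular family.
\end{lemma}

\begin{proof}
If the ball is $B(x)$, add a large positive multiple of $\dist(x,\cdot)-\frac32$ to the certificate.
\end{proof}

\begin{lemma}\label{lem:tiles}
Let $A\subseteq Q_n$, let $\{\ell_\tau\}$ be a finite family of affine functions with minimum $\omega$, and let $T_\tau=\{x\in A:\ell_\tau(x)=\omega(x)\}$. Let $S_1,\ldots,S_k$ be disjoint subsets of $A$. Suppose that each $S_i$ is contained in some $T_{\tau(i)}$ and is cut off from $T_{\tau(i)}\smallsetminus(S_1\cup\cdots\cup S_{i-1})$. Then $S_1,\ldots,S_k$ is regular.
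\end{lemma}

\begin{proof}
Let $h_i$ cut off $S_i$, and set $f_i=\ell_{\tau(i)}+\epsilon^ih_i$ for small $\epsilon>0$. Let $x\in S_i$ and $j\ne i$. If $x\notin T_{\tau(j)}$, then $\ell_{\tau(j)}(x)>\ell_{\tau(i)}(x)$, so $f_j(x)>f_i(x)$. Otherwise,
\[
f_j(x)-f_i(x)=\epsilon^jh_j(x)-\epsilon^ih_i(x).
\]
We have $h_i(x)<0$, so this difference is positive when $j>i$. It is also positive when $j<i$, because then $h_j(x)>0$.
\end{proof}

\section{Balls and brooms}\label{sec:brooms}

In this section, we reduce the construction of regular partitions to a problem about the number of points in each fiber.

\subsection{Templates}
Write $n=t+m$, where $t\geq 4$ is a power of two, and let $G$ be an $\FF_2$-vector space with $t$ elements. We call the elements of $G$ \emph{colors}. Identify $Q_n$ with $Z\times Y$, where $Z=\FF_2^G$ and $Y=\FF_2^m$. A point of $Z$ is even or odd according to the number of its nonzero coordinates, and $O\subset Z$ denotes the set of odd points. The color of $z\in Z$ is
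\[
\sigma(z)=\sum_{g\in G}z_g\, g.
\]
The $t$ neighbors $z+e_g$ of any point $z$ include exactly one point of each color.

\begin{definition}\label{def:template}
Let $C\subseteq Y$ be a code, and let $U=Y\smallsetminus\bigcup_{y\in C}B(y)$. A \emph{template} consists of $C$ and a map $\chi\colon C\cup U\to G$ such that
\begin{enumerate}
\item each set $\chi^{-1}(g)$ is a code, and
\item the sets $U_g=U\cap\chi^{-1}(g)$ all have the same size $a$, and the sets $C_g=C\cap\chi^{-1}(g)$ all have the same size $c$.
\end{enumerate}
We write $b=|C|=tc$. The \emph{surplus} of the template is $s=2^m-(m+1)a-tb$.
\end{definition}

\noindent Counting the points of $Y$ gives $2^m=ta+(m+1)b$. Hence
\begin{equation}\label{eq:surplus}
s=(t-m-1)(a-b)\qquad\text{and}\qquad a-b=\frac{2^m-(n+1)b}{t}.
\end{equation}

The \emph{balls of the template} are the balls in $Q_n$ with centers $(z,y)$, where $z\in O$ and $y\in U_{\sigma(z)}$. Let $A\subseteq Q_n$ be the complement of their union.

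\begin{lemma}\label{lem:balls}
The balls of a template are pairwise disjoint. Moreover:
\begin{enumerate}
\item If $z$ is even, then the fiber of $A$ over $z$ is $\bigcup_{y\in C}B(y)$.
\item If $z$ is odd, then the fiber of $A$ over $z$ has $tb+s$ points. It contains $C$, and it contains $B(y)$ for every $y\in C_{\sigma(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball with center $(z,y)$ consists of $\{z\}\times B(y)$ and the points $(z+e_g,y)$, which lie in even fibers. If $z'$ is even and $y\in U$, then $z'$ has exactly one neighbor of color $\chi(y)$. Thus $(z',y)$ lies in exactly one ball if $y\in U$, and in none otherwise.

In the fiber over an odd point $z$, the balls of the template cut out the $a$ sets $B(y')$ with $y'\in U_{\sigma(z)}$. Since $\chi^{-1}(\sigma(z))$ is a code, these are disjoint from each other and from $B(y)$ for $y\in C_{\sigma(z)}$. They do not meet $C$, because no point of $U$ is within distance $1$ of $C$. They leave $2^m-(m+1)a=tb+s$ points uncovered.
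\end{proof}

\subsection{Absorbing the unused points}

\begin{proposition}\label{prop:brooms}
Fix a template with $s\geq 0$. Let $F_1,\ldots,F_h$ be disjoint subsets of $A\cap(O\times Y)$, each cut off from $O\times Y$, whose union has at most $s$ points in each odd fiber. Then there are $2^{t-1}b$ simplices that, together with $F_1,\ldots,F_h$ and the balls of the template, form a regular family. If the union of the $F_i$ has exactly $s$ points in each odd fiber, then this family is a partition of $Q_n$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:tiles} to $A$, with the functions
\[
\ell_*=0\qquad\text{and}\qquad \ell_z(z',y')=\dist(z,z')-1\quad\text{for even } z\in Z.
\]
Their minimum is $-1$ on even fibers and $0$ on odd fibers. Therefore
\[
T_*=A\cap(O\times Y)\qquad\text{and}\qquad T_z=A\cap(B(z)\times Y).
\]
Begin the list with $F_1,\ldots,F_h$, each of which is cut off from $T_*$. At this stage, every odd fiber of $A$ has at least $tb$ unused points.

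Now run through the pairs $(z,y)$, with $z$ even and $y\in C$, in any order. For each pair, choose an affine function $\varphi$ that is injective on $Y$ and differs from $\dist(y,\cdot)$ by less than $\frac12$ on $Y$. The \emph{broom} at $(z,y)$ consists of $\{z\}\times B(y)$ and, for each $g\in G$, the unused point of $A$ over $z+e_g$ at which $\varphi$ is smallest. There are exactly $tb$ brooms that take a point from any given odd fiber, so an unused point is always available.

The broom is a simplex, because $\{z\}\times B(y)$ affinely spans $\{z\}\times\RR^m$ and the other $t$ points lie over the $t$ neighbors of $z$. Since $B(z)$ is affinely independent, an affine function $\psi$ on $\RR^G$ can take any prescribed values on $B(z)$. Take $\psi(z)=\frac32$, and take $\psi(z+e_g)$ slightly larger than the value of $\varphi$ at the point chosen over $z+e_g$. Then $\varphi(y')-\psi(z')$ cuts off the broom from the previously unused part of $T_z$.

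By Lemma~\ref{lem:tiles}, the sets $F_i$ and the brooms form a regular family. By Lemma~\ref{lem:addball}, we may add the balls of the template. The brooms cover the even fibers of $A$, by Lemma~\ref{lem:balls}, and they cover $tb$ points of each odd fiber. This gives the last assertion.
\end{proof}

Even with $h=0$, the proposition goes beyond what is possible with codes.

\begin{example}\label{ex:16}
Let $t=m=8$. Let $C$ and $C'$ be the extended Hamming codes of length $8$ obtained from the cyclic codes with generators $x^3+x+1$ and $x^3+x^2+1$. They have dimension $4$, and their intersection has dimension $1$, so $C+C'$ is the space of even points of $Y$. The balls centered at $C$ cover all odd points. Coloring each even point by its coset of $C'$ gives a template with $a=14$, $b=16$, and $s=2$. We obtain a regular family of $2^7(14+16)=3840$ simplices in $Q_{16}$. For comparison, $\lfloor 2^{16}/17\rfloor=3855$, and the Johnson bound allows at most $3640$ disjoint balls.
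\end{example}

\section{Forks}\label{sec:forks}

We keep the notation of Section~\ref{sec:brooms}. Our goal in this section is the following.

\begin{proposition}\label{prop:criterion}
Suppose there is a template with
\begin{equation}\label{eq:criterion}
s\ge n^7\qquad\text{and}\qquad c\ge\frac{2s}{n+1}+2n^9.
\end{equation}
Then $Q_n$ has a regular partition into simplices and at most one smaller affinely independent set.
\end{proposition}

\subsection{Forks and their profiles}
A \emph{shape} is an ordered triple $(i,j,l)$ of distinct elements of $G$. Its \emph{support} is the set of $t+1$ even points
\[
D(i,j,l)=\{0\}\cup\{e_i+e_g:g\ne i\}\cup\{e_j+e_l\}\subset Z.
\]

\begin{definition}
The \emph{fork} with root $z\in O$, shape $(i,j,l)$, and center $y\in Y$ is
\[
\big(\{z\}\times B(y)\big)\cup\big((z+D(i,j,l))\times\{y\}\big).
\]
We call $(z;i,j,l)$ the \emph{label} of the fork.
\end{definition}

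\begin{lemma}\label{lem:fork}
Every fork is a simplex that is cut off from $O\times Y$. For each $0\le r\le n$, it has a subset of size $r$ that is cut off from $O\times Y$.
\end{lemma}

\begin{proof}
Translate $(z,y)$ to the origin, so that $O$ becomes the set of even points. The fork has $m+1+t=n+1$ points. Over $\RR$ we have $(e_i+e_j)+(e_i+e_l)-(e_j+e_l)=2e_i$, so $D(i,j,l)$ spans $\RR^G$. Hence the fork is a simplex.

Give the coordinate $i$ weight $1$, the coordinates $j$ and $l$ weight $2$, the other coordinates of $Z$ weight $3$, and the coordinates of $Y$ weight $4$. The points in even fibers at weighted distance at most $4$ from the origin are exactly the points of the fork, so the fork is cut off. For the last assertion, perturb the weighted distance slightly to make it injective on $Q_n$, and take the $r$ points of the fork at which it is smallest.
\end{proof}

Let $\ZZ^O$ be the free abelian group with basis $\{[z]:z\in O\}$, and let $\one=\sum_{z\in O}[z]$. The \emph{profile} of a subset of $O\times Y$ is the element of $\ZZ^O$ that records the number of its points in each fiber. The profile of a fork depends only on its label, and is
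\[
p(z;i,j,l)=(m+1)[z]+\sum_{g\ne i}[z+e_i+e_g]+[z+e_j+e_l].
\]
Translation by an even point permutes $O$. Hence, for every shape,
\begin{equation}\label{eq:uniform}
\sum_{z\in O}p(z;i,j,l)=(n+1)\one.
\end{equation}
Changing the last entry of the shape moves a single point:
\begin{equation}\label{eq:switch}
p(z;i,j,l)-p(z;i,j,l')=[z+e_j+e_l]-[z+e_j+e_{l'}].
\end{equation}

\subsection{Choosing the labels}
List the odd points as $z_1,\ldots,z_M$, where $M=2^{t-1}$, in the order in which they occur on a Hamiltonian cycle of $Z$. Then $\dist(z_\mu,z_{\mu+1})=2$ for all $\mu<M$. Write
\[
s=(n+1)q+s_0,\qquad 0\le s_0\le n,
\]
and let $r\in\{0,\ldots,n\}$ be the residue of $Ms_0$ modulo $n+1$. Fix one shape, which we call \emph{standard}. Using Lemma~\ref{lem:fork}, choose a subset $R$ of size $r$ in the standard fork with root $z_M$ and center $0$, such that $R$ is cut off from $O\times Y$. Let $\rho$ be its profile.

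\begin{lemma}\label{lem:labels}
Suppose $s\ge n^7$. Then there is a multiset of labels whose profiles sum to $s\one-\rho$. It can be divided into \emph{plain} and \emph{special} labels in such a way that all plain labels have the standard shape, and each $z\in O$ is the root of at most $q$ plain labels and fewer than $2n^5$ special labels.
\end{lemma}

\begin{proof}
We first choose labels that give the correct total number of points. At each root, take $t(n+2)$ special labels of every shape. Their number is
\[
t^2(t-1)(t-2)(n+2)\le 2n^5-2\le q.
\]
Add plain labels until there are exactly $q$ labels at each root. By \eqref{eq:uniform}, the sum of the profiles is now $(n+1)q\one$.

For $0\le\mu\le M$, let $r_\mu\in\{0,\ldots,n\}$ be the residue of $\mu s_0$ modulo $n+1$. Then $r_0=0$ and $r_M=r$, and
\[
r_\mu-r_{\mu-1}=s_0-(n+1)\epsilon_\mu\qquad\text{for some }\epsilon_\mu\in\{0,1\}.
\]
Whenever $\epsilon_\mu=1$, add one more special label, with root $z_\mu$ and the standard shape. Write $p_\mu$ for the profile of the standard label with root $z_\mu$. The difference between $s\one-\rho$ and the sum of the profiles chosen so far is
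\begin{align*}
\Delta&=s_0\one-\sum_{\mu=1}^M\epsilon_\mu p_\mu-\rho\\
&=\sum_{\mu=1}^{M-1}r_\mu\big([z_\mu]-[z_{\mu+1}]\big)+\sum_{\mu=1}^M\epsilon_\mu\big((n+1)[z_\mu]-p_\mu\big)+\big(r[z_M]-\rho\big).
\end{align*}
Each of the three parts of this expression is a sum of terms $[v]-[v']$ with $\dist(v,v')=2$. A given ordered pair $(v,v')$ occurs at most $n$ times in the first part, and at most once in each of the other two.

We correct for these terms one at a time. Given a term $[v]-[v']$, write $v+v'=e_l+e_{l'}$, choose distinct $i,j\in G\smallsetminus\{l,l'\}$, and set $z=v+e_j+e_l$. Replace one of the original special labels $(z;i,j,l')$ by $(z;i,j,l)$. By \eqref{eq:switch}, this adds $[v]-[v']$ to the sum of the profiles.

It remains to check that there are enough labels to replace. The label $(z;i,j,l')$ determines $v'=z+e_j+e_{l'}$, and it leaves fewer than $t$ possibilities for $v=z+e_j+e_l$. It is therefore needed at most $t(n+2)$ times, which is the number of copies available. The replacements do not change the number of labels at any root.
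\end{proof}

\subsection{Choosing the centers}

\begin{proof}[\bf Proof of Proposition~\ref{prop:criterion}]
Take the labels given by Lemma~\ref{lem:labels}. Add one further special label, with root $z_M$ and the standard shape, to accommodate a translate of $R$. There are now at most $2n^5$ special labels at each root. To each label with root $z$ we will assign a center in $C_{\sigma(z)}$, in such a way that the resulting forks are disjoint. All such forks lie in $A$, by Lemma~\ref{lem:balls}(2).

A fork with center $y$ is contained in $Z\times B(y)$. Since $C$ is a code, forks with different centers are disjoint. It is therefore enough to arrange that forks with the same center meet no common fiber. By \eqref{eq:criterion}, each $C_g$ contains disjoint subsets $C_g'$ and $C_g''$ of sizes $2q$ and $2n^9$. We use the first for plain labels and the second for special labels.

Let $(i,j,l)$ be the standard shape. The map $\sigma$ is injective on $\{0\}\cup\{e_i+e_g:g\ne i\}$, so the only two points of $D(i,j,l)$ with the same color are $e_j+e_l$ and $e_i+e_{i+j+l}$. Thus, if $z$ and $z'$ have the same color and $z+D(i,j,l)$ meets $z'+D(i,j,l)$, then $z'$ is either $z$ or
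\[
z^*=z+e_i+e_j+e_l+e_{i+j+l}.
\]
The pairs $\{z,z^*\}$ partition the odd points of color $g$. Each pair carries at most $2q$ plain labels, and we give these labels distinct centers in $C_g'$.

Two arbitrary forks can meet a common fiber only if their roots are at distance at most $4$. There are $1+\binom t2+\binom t4\le n^4$ odd points within distance $4$ of a given root. Each special label therefore conflicts with fewer than $2n^9$ others, and we can assign centers from the sets $C_g''$ greedily.

Finally, replace the fork with the additional label by its subset $R+(0,y)$, where $y$ is its center. We now have disjoint affinely independent subsets of $A$, each cut off from $O\times Y$, whose profiles sum to $s\one$. All but one of them are simplices. Discard that one if it is empty, and apply Proposition~\ref{prop:brooms}.
\end{proof}

\section{Templates from pairs of codes}\label{sec:templates}

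It remains to construct templates that satisfy \eqref{eq:criterion}. Write
\[
n=2^\nu+d,\qquad 0\le d<2^\nu,\qquad \nu\ge 18.
\]
We use two linear maps $\alpha$ and $\beta$ on $Y$. The code $C$ lies in the kernel of $\alpha$, and the coloring comes from $\beta$. As in Example~\ref{ex:16}, the colors are equally distributed because $\ker\alpha$ contains points of every color. To arrange this, we use the following observation.

\begin{lemma}\label{lem:quadruples}
Let $g_1,\ldots,g_w$ be a basis of $G$, with $w\ge 6$. Then there are $w$ pairwise disjoint four-element subsets of $G\smallsetminus\{0\}$ whose sums are $g_1,\ldots,g_w$.
\end{lemma}

\begin{proof}
Choose the subsets in turn. For the $i$th, pick distinct unused nonzero elements $x_1$ and $x_2$ such that $x=x_1+x_2+g_i$ is nonzero. Fewer than $4w$ elements are now used or zero. Since $2^w>8w$, there is some $x_3$ such that neither $x_3$ nor $x_3+x$ is among them. Take $\{x_1,x_2,x_3,x_3+x\}$.
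\end{proof}

There are two constructions, depending on the size of $d$.

\begin{proposition}\label{prop:far}
If $12(\nu+1)\le d\le 2^\nu-2$, then there is a template that satisfies \eqref{eq:criterion}.
\end{proposition}

\begin{proof}
Take $t=2^\nu$, $m=d$, and $G=\FF_2^\nu$. Let $\alpha\colon Y\to G$ send $e_i$ to the binary expansion of $i$, for $1\le i\le m$. Then $\ker\alpha$ is a code with at least $2^m/t$ elements. Since $m\ge4\nu+3$, it contains the $\nu$ vectors
\[
e_{4i}+e_{4i+1}+e_{4i+2}+e_{4i+3},\qquad 1\le i\le\nu,
\]
which have disjoint supports. Let $L$ be their span. By Lemma~\ref{lem:quadruples}, and since $m<t$, there is a linear map $\beta\colon Y\to G$ that takes $e_1,\ldots,e_m$ to distinct nonzero vectors and maps $L$ isomorphically onto $G$.

Note that $2^m\ge 2^{12(\nu+1)}\geq n^{12}$. Let $b$ be the largest multiple of $t$ such that $(n+1)b\le 2^m-tn^7$. Then $0<b\le 2^m/t$, so we can take $C\subseteq\ker\alpha$ to be a union of $b/t$ cosets of $L$. Let $\chi$ be the restriction of $\beta$ to $C\cup U$. Its fibers are codes. Translation by $L$ preserves both $C$ and $U$, and it permutes the colors transitively. Hence we have a template.

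By \eqref{eq:surplus} and the choice of $b$, we have $n^7\le a-b<n^7+n+1$. Since $1\le t-m-1\le n$, it follows that $n^7\le s\le 2n^8$. Finally,
\[
c=\frac bt>\frac{2^m-tn^7}{t(n+1)}-1\ge\frac{n^{10}}{2}-n^6-1\ge 3n^9\geq\frac{2s}{n+1}+2n^9. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:near}
If $0\le d<12(\nu+1)$, then there is a template that satisfies \eqref{eq:criterion}.
\end{proposition}

\begin{proof}
Take $t=2^{\nu-1}$, $m=t+d$, and $G=\FF_2^{\nu-1}$. Denote the standard basis vectors of $Y$ by $e_g$, for $g\in G$, and $e'_1,\ldots,e'_d$. Choose distinct nonzero elements $h_1,\ldots,h_d$ of $G$.

Each coset of a two-dimensional subspace of $G$ has sum zero. Choose $\nu-1$ distinct cosets of one such subspace. By Lemma~\ref{lem:quadruples}, there is a permutation $\pi$ of $G$ that takes them to sets whose sums form a basis of $G$. Define linear maps $\alpha,\beta\colon Y\to\FF_2\times G$ by
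\[
\alpha(e_g)=(1,g),\qquad\beta(e_g)=(1,\pi(g)),\qquad\alpha(e_i')=\beta(e_i')=(0,h_i).
\]
Both maps take the standard basis to distinct nonzero vectors, so their fibers are codes. They have the same first coordinate, which we denote by $\lambda\colon Y\to\FF_2$. Let $C=\ker\alpha$. By the choice of $\pi$, we have $\beta(C)=\{0\}\times G$.

If $\lambda(y)=1$, then $\alpha(y)=\alpha(e_g)$ for some $g$, and so $y$ is adjacent to a point of $C$. Thus $\lambda$ vanishes on $C\cup U$, and we can define $\chi$ on this set by $\beta(y)=(0,\chi(y))$. The fibers of $\chi$ are codes. Translation by $C$ preserves both $C$ and $U$, and it permutes the colors transitively. Hence we have a template.

Since $\alpha$ is surjective, we have $2^m=2tb$. Also $n+1=2t+d+1$, so \eqref{eq:surplus} gives
\[
a-b=-(d+1)c\qquad\text{and}\qquad s=(d+1)^2c.
\]
Now $c=2^m/(2t^2)\ge 2^{n/2}/n^2\ge 4n^9$, and in particular $s\ge n^7$. Since $\nu\ge18$, we also have
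\[
4(d+1)^2\le 576(\nu+1)^2\le 2^\nu\le n.
\]
Therefore $2s/(n+1)\le c/2$, and \eqref{eq:criterion} follows.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[\bf Proof of Theorem~\ref{thm:partition}]
If $d=2^\nu-1$, then $n+1$ is a power of two, and the balls centered at the points of a Hamming code partition $Q_n$. This partition is regular, by Lemma~\ref{lem:addball}. In all other cases, apply Proposition~\ref{prop:criterion} to the template given by Proposition~\ref{prop:far} or Proposition~\ref{prop:near}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dimension} and Corollary~\ref{cor:secant}]
The upper bounds come from counting parameters. A subfamily of a regular family is regular. If $k\le 2^n/(n+1)$, we apply Lemma~\ref{lem:dimension} to $k$ of the simplices in Theorem~\ref{thm:partition}, and obtain the lower bound $k(n+1)$. Otherwise, the partition has at most $k$ parts. Both the tropical and the algebraic secant varieties increase with $k$, so applying Lemma~\ref{lem:dimension} to the whole partition gives the lower bound $2^n$.
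\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:triangulation}]
Let $f_1,\ldots,f_k$ be a certificate for the partition $S_1,\ldots,S_k$ in Theorem~\ref{thm:partition}, and lift each $x\in Q_n$ to height $\omega(x)=\min_if_i(x)$. Then $f_i\ge\omega$ on $Q_n$, with equality exactly on $S_i$. Hence the convex hull of $S_i$ is a cell of the regular subdivision given by the upper faces of the lift. Cells with no common vertex are disjoint. Any regular triangulation with vertices in $Q_n$ that refines this subdivision contains all of these cells, because they are already simplices.
\end{proof}

\section{Open questions}

The size of $n$ enters our argument only through the need for a template that satisfies \eqref{eq:criterion}. Example~\ref{ex:16} shows that balls and brooms alone can come close to the optimum in much smaller dimensions.

\begin{question}
Does $\Sigma_{n,k}$ have the expected dimension for all $n\ge5$ and all $k$?
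\end{question}

\noindent A positive answer would give a combinatorial proof of the theorem of \cite{CGG11} that is valid in every characteristic.

The brooms in Proposition~\ref{prop:brooms} have an analog for any product of simplices. However, our placement of the balls uses the fact that the edge graph of the cube is bipartite.

\begin{question}
Fix $p\ge2$. Is the tropical lower bound sharp for all secant varieties of the Segre variety $(\PP^p)^n$ when $n$ is sufficiently large?
\end{question}

\end{document}
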